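\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sumi}{\sum\nolimits^{\circ}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Bases of Lagrangian fibrations on singular symplectic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the base of a Lagrangian fibration on a possibly singular irreducible symplectic fourfold with $b_2\geqslant5$ is one of fourteen weighted projective planes, and that at least thirteen of them occur.
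\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a normal complex projective variety with rational singularities. We call $M$ an \emph{irreducible symplectic variety} if its smooth locus $M_{\reg}$ is simply connected and $H^0(M_{\reg},\Omega^2)$ is spanned by a symplectic form $\sigma$. For smooth $M$ this is the usual notion. Matsushita's description of fibrations extends to these varieties.

\begin{thm}[\cite{Mat99}, \cite{Schw}]\label{known}
Let $f:M\to X$ be a fibration from an irreducible symplectic variety of dimension $2n$ onto a normal projective variety with $0<\dim X<2n$. Then $X$ is $\Q$-factorial and klt, of dimension $n$ and Picard number $1$. The morphism $f$ is equidimensional, and its general fiber is a Lagrangian abelian variety contained in $M_{\reg}$.
\end{thm}

When $M$ is a smooth fourfold, Ou \cite{Ou} showed that $X$ is $\p^2$ or a particular surface with an $E_8$ point. Huybrechts and Xu \cite{HX} removed the second case, and M\"uller and Xu \cite{MX} gave a local proof. For smooth $M$ of any dimension, Hwang \cite{Hwa} proved that a smooth base is $\p^n$, and the recent preprint \cite{OAI} removes the smoothness assumption on the base (see also \cite{Kim}, \cite{Liu}). For the classification of the smooth fourfolds themselves, see \cite{FWZ} and the work cited there.

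If $M$ is singular, the base can be singular too; see for instance \cite{LLX}. We consider Ou's problem without the smoothness assumption on $M$. Our main result is the following.

\begin{thm}\label{main}
Let $f:M\to X$ be a Lagrangian fibration from an irreducible symplectic variety of dimension $4$ with $b_2(M)\geqslant5$. Then $X$ is $\p(2,3,5)$ or one of the thirteen planes
\begin{gather*}
\p(1,1,k)\ \ (1\leqslant k\leqslant6),\quad \p(1,2,3),\quad \p(1,2,5),\\
\p(1,3,4),\quad \p(1,3,5),\quad \p(1,3,8),\quad \p(2,3,7),\quad \p(3,4,5).
\end{gather*}
Each of these thirteen planes is the base of such a fibration.
\end{thm}

We have not been able to decide whether $\p(2,3,5)$ occurs. The existence of $f$ forces $b_2(M)\geqslant4$, so only one Betti number is left out. It is covered by the following weaker statement, which is the first step of the proof (see section \ref{planes}).

\begin{thm}\label{first}
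Let $f:M\to X$ be a Lagrangian fibration from any irreducible symplectic variety of dimension $4$. Then $X$ is one of the fourteen planes of Theorem \ref{main}, or $X\cong\p(a,b,c)$ with $(a,b,c)$ in the list
\begin{equation}\label{twelve}
\begin{gathered}
(1,4,5),\ (1,5,6),\ (1,3,7),\ (1,5,7),\ (4,5,7),\ (1,5,8),\\
(3,7,8),\ (5,7,8),\ (1,3,10),\ (1,7,10),\ (1,5,12),\ (1,7,12).
\end{gathered}
\end{equation}
\end{thm}

For smooth $M$, the number $\chi_1$ in \eqref{chi} below is $3$ by \cite[Cor.~3.1]{Ou}, and Theorem \ref{first} gives back $X\cong\p^2$.

The proof of Theorem \ref{first} uses a vanishing theorem and the Riemann--Roch formula on $X$, as Ou does. It also needs a bound for the singularities of $X$, which we get from the monodromy of $f$ (see section \ref{metric}). The twelve planes in \eqref{twelve} satisfy these local conditions. We exclude them by a global argument with Siegel modular forms (see section \ref{global}).

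\begin{thm}\label{second}
If $b_2(M)\geqslant5$ in Theorem \ref{first}, then none of the weights in \eqref{twelve} occurs.
\end{thm}

The examples are constructed in section \ref{examples}.

\section{Notation of the paper}

We write $\e(x)=\exp(2\pi ix)$. For a linear map $T$, we put $\varrho(T)=\operatorname{rank}(T-1)$.

A \emph{chart} at a point of a klt surface is a presentation of a neighbourhood as $U/G$, where $U\subseteq\C^2$ is a ball and the finite group $G\subseteq GL_2(\C)$ acts freely outside $0$. A cyclic group has \emph{type} $\frac1r(1,s)$ if it is generated by $(u,v)\mapsto(\e(1/r)u,\e(s/r)v)$. Vector fields, forms and sections of Weil divisors are understood on charts. The local intersection number $(\Gamma\cdot C)_p$ is also computed on the chart, so it contributes $(\Gamma\cdot C)_p/|G|$ to $\Gamma\cdot C$.

In sections \ref{metric}--\ref{global}, $f:M\to X$ is as in Theorem \ref{first}. We replace $M$ by a $\Q$-factorial terminalization, which does not decrease $b_2$. Since $f$ is equidimensional, $X_{\reg}$ is simply connected.

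Over the open subset $X^{\circ}\subseteq X_{\reg}$ where $f$ is smooth, let $\Lambda=R^1f_*\Z$ and let $\sF\subseteq\Lambda\otimes\sO$ be the Hodge bundle. We give $\Lambda$ the primitive polarization induced by an ample class, and write $(1,d)$ for its type. The form $\sigma$ defines a closed $\sF$-valued $1$-form, again denoted by $\sigma$, which identifies $T_{X^\circ}$ with $\sF$. All norms are taken in the resulting Hodge metric. This is the special K\"ahler metric of \cite{Fre}.

For an irreducible curve $\Gamma\subseteq X$, let $T_\Gamma$ be the monodromy of $\Lambda$ around $\Gamma$. Let $\Delta$ be the union of the curves with $T_\Gamma\neq1$.

\section{The Hodge metric on the base}\label{metric}

In this section we prove a vanishing theorem on $X$ and bound the local groups of $X$. Both results come from the behaviour of the Hodge metric near $X\setminus X^\circ$.

\subsection{Positivity and vanishing}

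An \emph{arc} is a non-constant holomorphic map from a disc, with coordinate $t$, to $X$ or to a chart, such that the punctured disc lies over $X^\circ$.

\begin{lemma}\label{psh}
Let $U$ be a chart.
\begin{enumerate}
\item If $\eta$ is a holomorphic $1$-form or $2$-form on $U$, then $\log|\eta|$ extends to a plurisubharmonic function on $U$.
\item If $\xi$ is a holomorphic vector field on $U$, then $|\xi|^2$ is locally integrable.
\item Along any arc, $|\partial_t|^2$ is locally integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be a Fubini--Study form on $M$, and let $M_U$ be the normalization of $M\times_XU$. As $f$ is equidimensional, $M_U\to M$ is \'etale in codimension $1$. So $\sigma$ turns a $1$-form $\eta$ on $U$ into a derivation of $\sO_{M_U}$. Its $\theta$-norm is bounded over compact subsets of $U$. On a smooth fiber it is a translation-invariant field, and the average of its squared norm is $|\eta|^2$ up to a constant. Thus $|\eta|$ is locally bounded. Since $\sF$ has semipositive curvature, (1) follows.

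The K\"ahler form of the Hodge metric is a constant multiple of $f_*(\sigma\wedge\bar\sigma\wedge\theta)$. The form $\sigma$ is holomorphic on a resolution of $M$. Hence this K\"ahler form has locally finite mass on $U$ and on any arc. This proves (2) and (3).
\end{proof}

\begin{prop}\label{vanishing}
If $D$ is an ample Weil divisor on $X$, then $H^i(X,\Omega_X^{[1]}(D))=0$ for $i>0$.
\end{prop}

\begin{proof}
We have $\Omega^1=\Omega^2\otimes T$ on charts. Represent a class by a smooth $\bar\partial$-closed $(2,i)$-form with values in $T_X(D)$. It is $L^2$ for the Hodge metric by Lemma \ref{psh}(2). The bundle $\sF$ is Nakano semipositive, so the form has an $L^2$ primitive on an affine open subset of $X^\circ$ \cite[Thm.~4.1]{Dem}. By Lemma \ref{psh}(1), the primitive is also $L^2$ for a smooth orbifold metric. The $\bar\partial$-equation therefore extends to $X$.
\end{proof}

\subsection{Exponents along arcs}

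We recall some consequences of Schmid's theory \cite{Schm}. Along an arc, the monodromy becomes unipotent after a base change $t=\tilde t^N$, and $\sF$ then has a canonical extension $\bar\sF$. It defines an order $\ord\in\Q$, with $\ord t=1$, on meromorphic sections of tensor bundles of $\sF$ and of their subquotients. The norm of a section $\xi$ is $|t|^{\ord\xi}$ up to logarithmic factors. Non-vanishing sections of $\bar\sF$ have norm bounded from below. Lemma \ref{psh} gives
\begin{equation}\label{basic}
\ord(t\partial_t)>0,\qquad \ord\eta\geqslant0\quad\text{for every holomorphic form $\eta$ on a chart.}
\end{equation}

The \emph{exponents} of the arc are $\alpha=\ord(t\partial_t)$ and the order $\beta\in\Q/\Z$ of any section of $\sF/\langle\partial_t\rangle$. The monodromy $g$ has eigenvalues $\e(\pm\alpha)$, $\e(\pm\beta)$. The same holds with any other line subbundle in place of $\langle\partial_t\rangle$. Since $g$ is integral, there are two cases.
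\begin{itemize}
\item Both $\alpha$ and $\beta$ lie in $\frac14\Z\cup\frac16\Z$.
\item They have the same denominator $n\in\{5,8,10,12\}$, and $\beta\not\equiv\pm\alpha$. We then call the arc \emph{quartic}. In this case $g$ has order $n$, the algebra $\Q[g]$ is a quartic field, and the centralizer of $g$ in $Sp(\Lambda)$ is $\pm\langle g\rangle$.
\end{itemize}
If $g$ has finite order, the periods converge to a polarized abelian surface on which $g$ acts.

The next lemma contains what we need from the description of general singular fibers (compare \cite{HO}).

\begin{lemma}\label{curve}
Let $\Gamma=\{v=0\}$ near a general point of an irreducible curve $\Gamma$. Then $|\partial_u|$ is bounded, and $dv$ and $du\wedge dv$ have order $1-\gamma_\Gamma$ along $\Gamma$ for some $\gamma_\Gamma\in(0,1]$. The map $T_\Gamma$ is the identity on a non-degenerate rational plane, and its other eigenvalues are $\e(\pm\gamma_\Gamma)$.
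\end{lemma}

\begin{proof}
By \eqref{basic}, $v\partial_v$ has positive order along $\Gamma$. Applying \eqref{basic} to the arcs $(u_0+t,t^k)$, we get $1+k\ord_\Gamma\partial_u>0$ for all $k$. Since $|du|$ is bounded, $\ord_\Gamma\partial_u=0$. Hence $\gamma_\Gamma:=\ord_\Gamma(\partial_u\wedge v\partial_v)$ lies in $(0,1]$. The order of $dv$ follows from $|dv|=|\partial_u|\,|du\wedge dv|$.

The limit of $\sigma(\partial_u)$ is a non-zero vector of $\bar\sF$ fixed by the semisimple part of $T_\Gamma$. As $\sigma$ is closed, $\nabla_{v\partial_v}\sigma(\partial_u)=\nabla_{\partial_u}\sigma(v\partial_v)$. The right side has positive order, so the limit vector is killed by the nilpotent part. Therefore its norm is bounded, and the $T_\Gamma$-invariant part of the limit mixed Hodge structure has a non-zero graded piece of weight $1$. This proves the lemma.
\end{proof}

In particular $\varrho(T_\Gamma)\leqslant2$, and the isomorphism $T_X\cong\sF$ extends to $X_{\reg}\setminus\Delta$.

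\subsection{Cyclic quotient points}

Suppose that a subgroup $G$ of a local group has type $\frac1r(1,s)$. If the $u$-axis is not in $\Delta$, its quotient by $G$ has the parameter $t=u^r$. Let $(\alpha,\beta)$ be the exponents, and let $\ell$ be the order of $dv$ on this axis with respect to $u$. The field $u^s\partial_v$ is $G$-invariant, so
\begin{equation}\label{beta}
\beta\equiv(s-\ell)/r\pmod 1.
\end{equation}

\begin{prop}\label{local}
If $r\geqslant7$, then neither axis lies in $\Delta$, and the invariants of the $u$-axis are given by a row of the following table.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c}
(r,s)&(\alpha,\beta)&\ell/r\\ \hline
(7,3)&(1/8,\,3/8)&3/56\\
(7,5)&(1/10,\,7/10)&1/70\\
(7,3)&(1/12,\,5/12)&1/84\\
(7,5)&(1/8,\,5/8)&5/56\\
(8,5)&(1/12,\,7/12)&1/24\\
(8,3),\ (8,5),\ (10,3),\ (10,7),\ (12,5),\ (12,7)&(1/r,\,s/r)&0
\end{array}
\]
For $r=7$, the two axes give either the first two rows or the next two.
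\end{prop}

For scale-invariant special K\"ahler cones, restrictions of this kind appear in \cite{AM} and \cite{CC}. Here no scale invariance is assumed.

\begin{proof}
\emph{Step 1.} For large $j\equiv s\pmod r$, a general curve $v=cu^j$ is $G$-invariant. By \eqref{basic}, its quotient is an arc with $0<\alpha\leqslant1/r$. So this arc is quartic, and $\alpha=1/n$ with $n\in\{8,10,12\}$, $n\geqslant r$. The monodromy around the $u$-axis commutes with the monodromy $g$ of the arc, and has $1$ as an eigenvalue. Hence it is trivial. Thus the axis is not in $\Delta$, and it has the same exponents as the arc. Define $n'$ and $\ell'$ in the same way for the $v$-axis, and put $a=r/n$, $a'=r/n'$. We will prove that
\begin{equation}\label{loss}
a+\ell=a/a',\qquad\text{that is,}\qquad \ell=(n'-r)/n.
\end{equation}
If $0\notin\Delta$, the metric is smooth at $0$ and this is clear. Assume that $0\in\Delta$.

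\emph{Step 2.} A branch of $\Delta$ has \emph{slope} $\lambda$ if $|v|$ is comparable to $|u|^\lambda$ on it. Let $\lambda_0$ be the largest slope, and put $w=v/u^{\lambda_0}$. For small $u$ and $w$, the period map is holomorphic in $(u^{1/N},w)$. Let $\Pi$ be its value at the origin.

Choose a multivalued $\Lambda_\C$-valued primitive $Z$ of $\sigma$. Since $g-1$ is invertible, we may normalize $Z$ so that its monodromy along the quotient of the axis is the linear map $g$. Then $Z$ is a convergent series in $(u^{1/N},w)$, of order $a$ on the axis. The series $\partial_uZ\wedge\partial_vZ$ has no zero with $u\neq0$. So it is $u^{a-1-\ell}$ times a nowhere vanishing series.

Let $\lambda\geqslant\lambda_0$ be minimal with the following property: for all $\lambda'>\lambda$, the initial form of $Z$ for the weights $(1,\lambda')$ is $u^a$ times a constant vector. We claim that $\lambda\leqslant a+\ell$. Assume the contrary.

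The initial form $Z_0=\lim\varepsilon^{-a}Z(\varepsilon u,\varepsilon^\lambda v)$ continues analytically to the set $W$ obtained from $\{u\neq0\}$ by removing the curves $v=w_ju^\lambda$ asymptotic to $\Delta$. Since $a-1-\ell>2a-1-\lambda$, we have $\partial_uZ_0\wedge\partial_vZ_0=0$. By Euler's relation, $Z_0$ is a scalar function $x$ times a constant vector. The monodromy group of $W/G$, shrunk towards $0$, therefore preserves an eigenline of $g$. It also preserves the Galois conjugate lines, so it is $\langle g\rangle$. Consequently $x^n$ is a rational function, and the limit period map on $W$ is the constant $\Pi$.

Take a cusp form for $Sp(\Lambda)$, of some weight $\kappa$, which does not vanish at $\Pi$. Its pullback is $h\,(\partial_u\wedge\partial_v)^\kappa$. By Lemmas \ref{psh} and \ref{curve}, $h$ is holomorphic on $U$ and vanishes on $\Delta$. The rescaled limit $y$ of $|du\wedge dv|$ is proportional to $|h_0|^{1/\kappa}$, where $h_0$ is the initial form of $h$. Up to constants we can thus write
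\[
x=u^{a-P\lambda}\prod_j(v-w_ju^\lambda)^{p_j},\qquad
y=|u|^{1-a+\ell-Q\lambda}\prod_j|v-w_ju^\lambda|^{q_j}.
\]
Here the $w_j$ are distinct and non-zero, $(p_j,q_j)\neq(0,0)$, $p_j\in\frac1n\Z$, $q_j\geqslant0$, $P=\sum p_j$ and $Q=\sum q_j$. By the choice of $\lambda$, there is at least one index $j$.

The functions $y|\partial_ux|$ and $y|\partial_vx|$ are rescaled limits of $|dv|$ and $|du|$. Their weighted degrees are $\ell$ and $1+\ell-\lambda$. By the maximum principle on bidiscs, they are locally bounded on $\C^2$. Hence $p_j+q_j\geqslant1$ if $p_j\neq0$. If $p_j=0$, the monodromy around $v=w_ju^\lambda$ is trivial. Then the initial form of $\partial_uZ\wedge\partial_vZ$ is single-valued there, so $q_j$ is an integer and again $p_j+q_j\geqslant1$.

Now let $u\to0$. If $a\neq P\lambda$, the boundedness of $y|\partial_ux|$ gives $\lambda(P+Q)\leqslant\ell<\lambda$, which is impossible. So $a=P\lambda$. The boundedness of $y|\partial_vx|$ gives
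\[
\lambda(P+Q-1)\leqslant1+\ell-\lambda<1-a<\lambda,
\]
because $\lambda>a\geqslant7/12$. Thus there is exactly one index $j$. The curve $v=w_1u^\lambda$ is then single-valued and $G$-invariant, so $\lambda$ is an integer congruent to $s$ modulo $r$. As $r/(n\lambda)=p_1\in\frac1n\Z$, we get $\lambda=s=1$. Then $\ell<1$, and \eqref{beta} gives $0<\beta\leqslant1/r$. This forces $\beta=\alpha$, which is impossible for a quartic arc. The claim follows.

\emph{Step 3.} Let $\lambda'>a+\ell$. By Step 2, $|dv|=O(|u|^\ell)$ on the tori $|v|=|u|^{\lambda'}$. By the maximum principle, $dv$ has order at least $\ell/\lambda'$ on the $v$-axis. This order is at most $1-a'$, since $|dv||\partial_v|\geqslant1$. We obtain the first of the inequalities
\[
a+\ell\leqslant a/a'\leqslant1/(a'+\ell'),
\]
and the second follows by symmetry. Suppose that $\lambda'$ lies strictly between the outer terms. By Step 2 for both axes, the smaller of the orders of $u\partial_u$ and $v\partial_v$ on a general arc of slope $\lambda'$ is both $a$ and $a'\lambda'$. This cannot hold on an interval, which proves \eqref{loss}.

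\emph{Step 4.} Write $\beta=k/n$, where $k$ is a unit modulo $n$ other than $\pm1$. By \eqref{beta} and \eqref{loss},
\[
sn+r-n'\equiv kr\pmod{rn}.
\]
In particular $n'\equiv r(1-k)\pmod n$. There is a symmetric congruence for the other axis. The common solutions with $n,n'\geqslant r$ are the following:
\begin{itemize}
\item $r=7$ and $\{n,n'\}=\{8,10\}$ or $\{8,12\}$;
\item $n=n'=r$;
\item $n=n'=12$ and $(r,s)=(8,5)$, $(9,4)$ or $(10,6)$.
\end{itemize}
The last pair is not coprime. For $r=9$, both axes would give $s=4$, whereas $4^2\not\equiv1\pmod9$. The remaining solutions give the table.
\end{proof}

\section{Weighted projective planes}\label{planes}

In this section we prove Theorem \ref{first}. We first list the possible singularities, and then produce three homogeneous coordinates on $X$.

Since $X_{\reg}$ is simply connected, numerically trivial Weil divisors on $X$ are trivial. So $\mathrm{Cl}(X)=\Z H$ with $H$ ample. Write $-K_X=mH$. By Lemma \ref{psh}(1), $m\geqslant0$. If $m=0$, a $2$-form on $X_{\reg}$ would pull back to a non-zero degenerate $2$-form on $M_{\reg}$. Hence $X$ is Fano, and in particular rational.

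Let $r_p$ be the order of the abelianization of the local group $G_p$. The exceptional curves of the minimal resolution span a primitive sublattice of corank $1$ in a unimodular lattice. So $\bigoplus G_p^{\rm ab}$ is cyclic and the $r_p$ are pairwise coprime. Moreover $H$ generates each local class group, and $H^2=1/\prod r_p$.

\begin{lemma}\label{groups}
If $G_p$ is not cyclic, it is binary dihedral of order $12$, or binary tetrahedral, or the group $\Z/3\rtimes\Z/8$. The values of $r_p$ are $4$, $3$ and $8$.
\end{lemma}

\begin{proof}
We use Brieskorn's list \cite{Bri}. By Proposition \ref{local}, the group of scalars in $G_p$ has order $z\in\{2,4,6\}$. An element of order $k$ of the projective image gives a cyclic subgroup of $G_p$ of order $kz$. If $z=2$, then $G_p\subseteq SL_2$ and Proposition \ref{local} gives $k\leqslant3$. If $z=4$, it gives $k\leqslant3$, and the image is dihedral of order $6$. If $z=6$, it gives $k\leqslant2$. The groups with image $(\Z/2)^2$ have non-cyclic abelianization. The three stated groups remain.
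\end{proof}

We write $h^0(k)$ and $h^0(\Omega(k))$ for the dimensions of the spaces of sections of $\sO_X(kH)$ and $\Omega^{[1]}_X(kH)$. The orbifold Riemann--Roch formula gives
\begin{equation}\label{chi}
\chi_k:=\sum_i(-1)^i\chi(\Omega_X^{[i]}(kH))=3-\#\{p:\ r_p\nmid k\}.
\end{equation}
Indeed, the main term is the orbifold Euler number $3-\sum(1-|G_p|^{-1})$. In the term of an element $g\neq1$, the factor $\det(1-g)$ cancels, as in \cite{MX}. What remains is $|G_p|^{-1}$ times the value at $g$ of the character of $kH$. Proposition \ref{vanishing} and the Kawamata--Viehweg theorem now give
\begin{equation}\label{count}
h^0(k)=\chi_k+h^0(\Omega(k))\qquad(0<k<m).
\end{equation}

\begin{lemma}\label{index}
The surface $X$ has at most three singular points. Let $r_1\leqslant r_2\leqslant r_3$ be the numbers $r_p$, completed by $1$'s. Then $m>r_2$.
\end{lemma}

\begin{proof}
Noether's formula reads $K_X^2=m^2/\prod r_p=9-\sum\delta_p$. Here $\delta_p$ is the number of exceptional curves over $p$ plus the square of the discrepancy divisor. The possible values are as follows; stars mark the non-cyclic groups.
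\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c|c|c}
r_p&2&3&4&5&6&7&8&10&12\\ \hline
\delta_p&1&\frac23,\,2,\,6^*&0,\,3,\,5^*&-\frac45,\,\frac85,\,4&-\frac53,\,5&\frac{18}7&1,\,\frac52,\,\frac72^*&\frac95&2,\,\frac53
\end{array}
\]
With four singular points, the $r_p$ would be $2^i,3,5,7$. Then $m^2\equiv3\cdot2^i\pmod7$, which is impossible.

Suppose that $m\leqslant r_2$. Then $X$ is singular and $0<K_X^2<1/r_1$. This cannot happen with one singular point. With three, the values of $m^2$ given by the table for which $0<K_X^2<\frac12$ are $12,24,36,45,48,180$. The value $36$ arises only for $(r_1,r_2,r_3)=(3,4,7)$ or $(3,5,8)$, where $r_2<6$.

With two singular points, $0<K_X^2<1$ gives $m^2=9$ or $12$. So $m=3$, and the singularities are $E_6$ and $\frac17(1,3)$. By \eqref{count}, there is an irreducible curve $C\in|H|$. It passes through both points, where the different is at least $\frac43$ and $\frac67$. Adjunction gives
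\[
-\tfrac2{21}=(K_X+C)\cdot C\geqslant-2+\tfrac43+\tfrac67>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
We may assume that $X$ is singular, so that $r_3>r_2$. Let $p$ be the point with $r_p=r_3$. By \eqref{count}, there are non-zero sections of degrees $r_1$ and $r_2$. Let $x$ be a section of least positive degree. Its divisor is prime.

Suppose that every section of degree at most $r_2$ is proportional to a power of $x$. Then $\deg x=1$. If $r_1=1$, this contradicts $\chi_{r_2}=2$. If $r_1>1$, then $\chi_1=0$ gives $h^0(\Omega(1))=1$. Hence $h^0(\Omega(r_1))\geqslant1$ and $h^0(r_1)\geqslant2$, again a contradiction. So there is a section $y$ of degree at most $r_2$ which defines another prime divisor.

These two curves have intersection number at most $r_1r_2H^2=1/r_3$, and both contain $p$. For the groups of Lemma \ref{groups}, semi-invariant functions vanishing at $0$ have multiplicity at least $2$, $4$ and $2$. The contribution of $p$ would then be at least $\frac4{12}$, $\frac{16}{24}$ and $\frac4{24}$, which exceeds $1/r_3$. Hence $G_p$ is cyclic, $\deg x=r_1$, $\deg y=r_2$, and the curves meet only at $p$, transversally.

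We have $H^i(X,\sO_X(kH))=0$ for $i>0$ and $k>-m$. The Koszul complex of $x,y$ therefore gives a section $z$ of degree $r_3$ with $z(p)\neq0$. The morphism $[x:y:z]:X\to\p(r_1,r_2,r_3)$ is finite of degree $r_1r_2r_3H^2=1$, hence an isomorphism.

There are fourteen pairwise coprime triples with $r_3\leqslant6$. For $r_3\geqslant7$, Proposition \ref{local} leaves $(2,3,7)$, $(1,3,8)$ and the last ten triples in \eqref{twelve}. These are the twenty-six planes of the theorem.
\end{proof}

\section{The curve of least degree}\label{global}

This section proves Theorem \ref{second}. Assume that $b_2(M)\geqslant5$ and $X=\p(a,b,c)$, with weights in \eqref{twelve}. Let $C=\{x=0\}$ be the coordinate curve of degree $a$.

\emph{Outline of the proof.} After a deformation, the transcendental lattice of $M$ has rank at least $3$. It embeds in the cohomology of $\Lambda$ on $C$, which forces $\Delta$ to meet $C$ often. In the other direction, modular forms vanish along $\Delta$, which bounds the degree of $\Delta$. We compare the two bounds.

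\subsection{General fibrations}

Let $H_{\rm tr}\subseteq H^2(M,\Q)$ be the transcendental part. It is an irreducible Hodge structure.

\begin{lemma}\label{generic}
We may assume that $\dim H_{\rm tr}\geqslant3$, and that its only Hodge endomorphisms are the rational scalars.
\end{lemma}

\begin{proof}
Put $D=f^*H$. Consider the locally trivial deformations of $M$ on which $D$ and an ample class remain algebraic. By the local Torelli theorem \cite{BL}, a very general member $M_t$ has the required properties, with $\dim H_{\rm tr}=b_2(M)-2$. A Cartier multiple of $D$ extends to a relatively semiample line bundle near $t=0$, so that $f$ deforms (\cite{Mat16} in the smooth case, \cite[App.~A]{EFGMS} in general).

It remains to identify the base. The family of smooth loci is topologically trivial, so the root $D$ of this line bundle also extends. Restrict to a disc through $0$ which contains very general points. By Koll\'ar's torsion-freeness theorem \cite[Ch.~10]{Kol}, the direct images of the sheaves $\sO(jD_t)$ are locally free and commute with base change. Thus $\bigoplus_jH^0(M_t,jD_t)$ is a flat graded deformation of the polynomial ring with weights $a,b,c$. It is isomorphic to this ring for small $t$.
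\end{proof}

By the Fujiki relation and the Hodge index theorem, the classes orthogonal to $f^*H$ vanish on a smooth fiber. Hence $H_{\rm tr}$ embeds in $H^1(X^\circ,\Lambda_\Q)$. Moreover, by Deligne's invariant cycle theorem, the polarization spans the monodromy invariants of $\bigwedge^2\Lambda_\Q$.

\begin{lemma}\label{picard}
Suppose that $\Delta$ has a component $\Gamma$ with $\gamma_\Gamma\neq\frac12$, and that the very general fiber of $f$ has Picard number at least $2$. Then $\Lambda_\Q$ is locally a sum of two sub-variations of rank $2$, which are permuted by the monodromy. Some component $\Gamma'$ of $\Delta$ exchanges them, and every such component has $\gamma_{\Gamma'}=\frac12$. Every quartic arc satisfies $\beta\equiv\alpha+\frac12$.
\end{lemma}

\begin{proof}
Suppose first that the Picard number is at least $3$. Then the image of the Kodaira--Spencer map $T_X\to\mathrm{Sym}^2\sF^*$ lies in the span of a non-degenerate quadratic form. As $\sigma$ is closed, this map is given by the partial derivatives of a cubic form. A non-zero cubic with proportional partial derivatives is a cube, whose derivatives are degenerate. So the map vanishes, and $\sF$ is flat.

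Now $\sF$ is irreducible, since $\bigwedge^2\Lambda_\Q$ has only one invariant. It is not isomorphic to its conjugate, since $T_\Gamma$ has exactly one non-real eigenvalue on it. The commutant of the monodromy is therefore an imaginary quadratic field. It acts on $H^1(X^\circ,\Lambda_\Q)$ with $\sigma$ as an eigenvector, hence it acts on $H_{\rm tr}$. This contradicts Lemma \ref{generic}.

So the Picard number is $2$. The primitive Hodge class gives a traceless endomorphism $\phi$ of $\Lambda_\Q$ whose square is a positive scalar. The monodromy acts on $\phi$ by a non-trivial sign. An element which anticommutes with $\phi$ has a spectrum stable under negation, also on the limit of $\sF$. Thus $T_\Gamma$ commutes with $\phi$. The image of $T_\Gamma-1$ is a rational line, or a rational plane on which $T_\Gamma$ has non-real eigenvalues. In both cases $\phi$ acts on it by a rational scalar. Hence the eigenspaces of $\phi$ are rational. Some $T_{\Gamma'}$ exchanges them, because $X_{\reg}$ is simply connected. So does the monodromy of a quartic arc. The remark on spectra gives the last two assertions.
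\end{proof}

\subsection{Modular forms}

We use the following theorem of Gritsenko, Poor and Yuen \cite[Thm.~8.2]{GPY}. If $2d=d_1^2+\dots+d_j^2$ with $d_i>0$ and $j\leqslant7$, then the Gritsenko lift of $\eta^{24-3j}\vartheta_{d_1}\cdots\vartheta_{d_j}$ is a non-zero paramodular cusp form $\Phi$ of level $d$ and weight $\kappa=12-j$, and it is a Borcherds product. In particular, $\Phi$ vanishes only on Humbert surfaces, where the Picard number is at least $2$.

Every positive even integer other than $2,4,8$ is a sum of six or seven positive squares. So we can choose $\Phi$ with
\begin{equation}\label{weights}
\kappa=10,\ 8,\ 7\ \text{ for }d=1,\ 2,\ 4,\qquad \kappa\in\{5,6\}\ \text{ otherwise.}
\end{equation}
We denote by $e(T)$ the Euler number of a Kodaira fiber with monodromy $T$. It equals $k,2,3,4$ for the types $\mathrm I_k$, II, III, IV.

\begin{lemma}\label{order}
The form $\Phi$ defines a section of $\sO_X(-\kappa K_X)$, and $\ord_\Gamma\Phi\geqslant\varrho(T_\Gamma)$ for every curve $\Gamma$. Suppose that $\gamma_\Gamma>\frac12$, and that $\Lambda=\Lambda_1\oplus\Lambda_2$ is an orthogonal sum of lattices of rank $2$ with $T_\Gamma$ trivial on $\Lambda_2$. Then $\ord_\Gamma\Phi\geqslant e(T_\Gamma)$.
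\end{lemma}

\begin{proof}
Write $\gamma=\gamma_\Gamma$. The norm of a cusp form is bounded, so $\ord_\Gamma\Phi\geqslant\kappa(1-\gamma)$. If $\gamma\leqslant\frac34$, this integer is at least $2$. If $T_\Gamma$ is the $k$-th power of a transvection of $\Lambda$, the Fourier--Jacobi expansion gives $\ord_\Gamma\Phi\geqslant k$. If $\gamma=\frac56$, then $T_\Gamma-1$ has determinant $1$ on its image, so $\Lambda$ splits as in the statement.

It remains to treat the split case with $\frac12<\gamma<1$. The limit is then a product of elliptic curves. Let $\zeta$ be the off-diagonal entry of the period matrix. It tends to $0$, and its order is congruent to $-\gamma$. So $\ord_\Gamma\zeta\geqslant1-\gamma$. The first non-zero Taylor coefficient of $\Phi$ in $\zeta$, say that of $\zeta^j$, is a cusp form of weight $\kappa+j$ for $SL(\Lambda_1)$. Hence $\kappa+j\geqslant12$, and $\ord_\Gamma\Phi\geqslant12(1-\gamma)=e(T_\Gamma)$.
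\end{proof}

For $d=1$ we also need a vector-valued form; see \cite{CFG} for the following facts. The form $\Phi$ is $\chi_{10}=\chi_5^2$, where $\chi_5$ vanishes simply on the locus of products and nowhere else. Let $\Psi$ be the product of the gradients of the six odd theta functions. It is a cusp form with values in $\mathrm{Sym}^6\sF\otimes(\det\sF)^3$, with the same quadratic character as $\chi_5$. The quotient $S=\Psi/\chi_5$ is the universal binary sextic. This means that the curve of genus $2$ is $y^2=S(\xi_1,\xi_2)$, and that the linear form $\xi_i\in\sF$ is, up to a universal constant, the differential
\[
\xi_i\varpi/y,\qquad\text{where }\varpi=\xi_1d\xi_2-\xi_2d\xi_1 .
\]
Near a product with coordinates $z_1,z_2$, three gradients are proportional to $dz_1+O(\chi_5)$, and the other three to $dz_2+O(\chi_5)$.

\begin{lemma}\label{sextic}
Suppose that $d=1$ and that $\Phi\neq0$ on $X$. View $\Psi$ as a tensor on $X$, defined up to sign. Then $\ord_\Gamma\Psi\geqslant\frac12\varrho(T_\Gamma)$ for every curve $\Gamma$. The polar divisor $R$ of $S$ is not zero.
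\end{lemma}

\begin{proof}
By \eqref{basic}, $\bar\sF\subseteq T_X$. So the order of $\Psi$ is at least $3(1-\gamma_\Gamma)$, and it lies in $\frac12\Z$. This suffices if $\gamma_\Gamma\leqslant\frac34$. For a transvection the order is positive, since $\Psi$ is a cusp form. If $\gamma_\Gamma=\frac56$, three of the gradients have order at least $\frac16$ in $T_X$, so the order is at least $\frac12+\frac12$.

Assume that $S$ is holomorphic. In local coordinates, the closedness of $\sigma$ says that
\[
(\xi_2\partial_u-\xi_1\partial_v)(S^{-1/2})\,\varpi=d_\xi(PS^{-1/2})
\]
for a unique binary cubic $P$ with meromorphic coefficients. This is the integrability equation of \cite{ACSW}. It expresses $(\xi_2\partial_u-\xi_1\partial_v)S$ as a constant multiple of the Jacobian determinant of $P$ and $S$ with respect to $\xi$. This determinant is an injective linear function of $P$ unless $S$ is a square. Now $S$ cannot be a square, or zero, along a curve $v=0$. Otherwise $|\partial_u|^2=\int|\xi_1\varpi|^2/|S|$ would be unbounded by Fatou's lemma, against Lemma \ref{curve}. Hence $P$ is holomorphic.

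On the family of curves, $S^{-1/2}((\xi_1du+\xi_2dv)\wedge\varpi-P\,du\wedge dv)$ is the unique closed anti-invariant lift of $\sigma$. Its kernel is therefore independent of the coordinates. It defines a differential equation $v''=(\text{cubic polynomial in }v')$ with holomorphic coefficients, that is, a holomorphic projective connection on the orbifold $X$. By averaging, we may take such a connection to be torus-invariant. It is then $v''=0$ on each standard chart. The changes of chart must preserve lines, so $a=b=c$. This is a contradiction.
\end{proof}

\subsection{Restriction to the curve}\label{restriction}

The curve $C$ is rational, and $C^2=a/bc$. It contains two singular points of $X$, of orders $b$ and $c$. We call them its \emph{ends}. The other points are \emph{interior}, and $\sumi$ denotes a sum over them.

At $p\in C$, choose a chart of type $\frac1{r_p}(1,s)$ with $C=\{v=0\}$. At the ends, $s\equiv a/c\pmod b$ and $s\equiv a/b\pmod c$ respectively. Put $\gamma=\gamma_C$. On a general arc $v=c_0u^j$ with $j\gg0$, write $(1-\gamma)j+\ell_p$ for the order of $dv$ and $-\ell_p'$ for the order of the tangent vector. By Lemma \ref{psh} and Siu's decomposition, $\ell_p\geqslant0$, $0\leqslant\ell_p'<1$, and
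\begin{equation}\label{lelong}
\ell_p+\ell_p'\geqslant\sum_{\Gamma\neq C}(1-\gamma_\Gamma)(\Gamma\cdot C)_p .
\end{equation}
For $j\equiv s\pmod{r_p}$, the image of this arc in $X$ has exponents
\begin{equation}\label{ends}
\alpha_p=(1-\ell_p')/r_p,\qquad \beta_p\equiv(\gamma j-\ell_p)/r_p .
\end{equation}
If $C\not\subseteq\Delta$, these are the exponents of $C$ itself. Let $T_p$ be the monodromy around a nearby disc $v=\mathrm{const}$ in the chart. Its eigenvalues are $\e(\pm\ell_p)$ and $\e(\pm\ell_p')$. It is a product of $(\Gamma\cdot C)_p$ conjugates of $T_\Gamma$ for each $\Gamma\neq C$. Finally, set
\[
\tau=\sum_{\rm ends}\alpha_p,\qquad \nu=\frac{\gamma a}{bc}-\sum_{\rm ends}\frac{\ell_p}{r_p}.
\]

\begin{lemma}\label{three}
\begin{enumerate}
\item We have $\sumi\ell_p\leqslant\nu$ and $\sumi(\ell_p+\ell_p')\leqslant\tau+\nu$.
\item If $T_C$ has finite order, then $\sumi\varrho(T_p)\geqslant3$.
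\item If $C\not\subseteq\Delta$ and $\nu=0$, then no end is quartic, and $\Lambda_\Q|_C=\Lambda_1\oplus\Lambda_2$ is a sum of variations of rank $2$. The Hodge line of $\Lambda_1$ is tangent to $C$, and the interior $T_p$ act trivially on $\Lambda_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pass to a log resolution and to a cover with unipotent local monodromies. There $\bar\sF$ is nef \cite{Kaw}. Consider its restriction to a curve dominating $C$, and divide all degrees by the degree of this curve over $C$. The quotient by the tangent direction has degree $\nu-\sumi\ell_p$. The determinant has degree $\tau+\nu-\sumi(\ell_p+\ell'_p)$.

(2) On a Galois cover, $\Lambda$ extends across the general points over $C$. The classes of $H_{\rm tr}$ have the lowest weight, so they extend too. Their restrictions are Galois-invariant. We get a morphism of Hodge structures $H_{\rm tr}\to H^1(C,j_*\Lambda')$, where $\Lambda'=\ker(T_C-1)$ is a local system on an open subset $j:C^\circ\hookrightarrow C$. The image of $\sigma$ is the class of the non-zero holomorphic form $\sigma|_C$, which is non-zero by \cite{Zuc}. Hence the morphism is injective. The Euler characteristic formula gives
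\[
3\leqslant h^1(j_*\Lambda')=\sum_{p\in C}\varrho_p-2\,\big(\operatorname{rank}\Lambda'-h^0(\Lambda')\big),
\]
where $\varrho_p$ is the codimension of the local invariants in $\Lambda'$. Each end contributes at most $\operatorname{rank}\Lambda'-h^0(\Lambda')$, and (2) follows.

(3) The quotient in (1) has semipositive curvature and degree $0$. So the orthogonal complement of the tangent line in $\sF|_C$ is a flat line in $\Lambda_\C|_C$. Its character is trivial at the interior points. Let $\Lambda_2$ be the sum of the isotypic parts of the Galois conjugates of this character. It is a rational sub-variation, and it is proper by (2). Take for $\Lambda_1$ its orthogonal complement.
\end{proof}

Suppose now that $\Phi\neq0$ on $X$. Remove $C$ from the divisor of $\Phi$, and let $m_p$ be the local intersection number of the rest with $C$. By Lemma \ref{order},
\begin{equation}\label{star}
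\sum_{p\in C}\frac{m_p}{r_p}\leqslant\kappa\,\frac{a+b+c}{bc},\qquad
m_p\geqslant\sum_{\Gamma\neq C}\varrho(T_\Gamma)(\Gamma\cdot C)_p\geqslant\varrho(T_p).
\end{equation}
The first inequality is an equality if and only if $\Phi$ does not vanish identically on $C$. In that case, for $d=1$, Lemma \ref{sextic} and the relation $\chi_{10}S^2=\Psi^2$ give
\begin{equation}\label{polar}
m_p\geqslant\varrho(T_p)+2(R\cdot C)_p .
\end{equation}

\subsection{The cases $c\geqslant7$}

\begin{prop}\label{large}
The last ten triples in \eqref{twelve} do not occur.
\end{prop}

\begin{proof}
By Proposition \ref{local}, $C\not\subseteq\Delta$ and $C$ has a quartic end. So $\nu>0$ by Lemma \ref{three}. In six of the cases we need the exponents at the ends. They are determined by the inequality $\nu>0$, by Proposition \ref{local} and by \eqref{ends}, as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
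(a,b,c)&\text{end of order }c&\text{end of order }b&\nu\\ \hline
(1,3,7),\ (1,3,10)&(\frac1{10},\frac7{10})&(\frac13,\frac13),\ (\frac14,\frac13)\text{ or }(\frac16,\frac13)&\frac1{30}\\
(1,5,8)&(\frac18,\frac58)&(\frac15,\frac25)&\frac1{40}\\
(1,5,7),\ (1,5,12)&(\frac1{12},\frac5{12})&(\frac15,\frac35)&\frac1{60}\\
(4,5,7)&(\frac18,\frac58)&(\frac15,\frac25)&\frac1{40}\\
(4,5,7)&(\frac1{10},\frac7{10})&(\frac15,\frac25),\ (\frac18,\frac38)\text{ or }(\frac16,\frac13)&\leqslant\frac1{10}
\end{array}
\]
For example, for $(1,3,7)$ the end of order $7$ has $s=5$. As $\frac5{56}>\frac1{21}$, it has $\ell/7=\frac1{70}$. At the other end $s=1$ and $\ell/3<\frac1{30}$, so $\beta\in(\frac3{10},\frac13]$ and $\beta=\frac13$.

In all ten cases $\tau+\nu<\frac12$. For $(1,3,7)$ this follows from the table, and otherwise from $\tau+\nu\leqslant(a+b+c)/bc$. By Lemma \ref{three} and \eqref{lelong}, $\Delta$ has a component with $\gamma_\Gamma>\frac12$. There is also a quartic arc with $\beta\not\equiv\alpha+\frac12$, by the table or by Proposition \ref{local} at a point of order $7$. By Lemma \ref{picard}, the very general fiber has Picard number $1$. So $\Phi\neq0$ on $X$.

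At an end of order $7$ we have $\varrho(T_p)=4$. Hence \eqref{star} gives
\[
\kappa\,\frac{a+b+c}{bc}\geqslant3,\qquad\text{and}\qquad \kappa\,\frac{a+b+c}{bc}\geqslant3+\frac47\ \text{ if }7\in\{b,c\}.
\]
By \eqref{weights}, this excludes $(3,7,8)$, $(1,7,10)$ and $(1,7,12)$. It gives $d=1$ for $(5,7,8)$, and $d\in\{1,2,4\}$ for the cases in the table. In the latter cases the monodromy contains an element of order $5$. This element acts irreducibly on $\Lambda/2\Lambda$, so $d$ is odd. Thus $d=1$ in all the remaining cases.

No principally polarized abelian surface has an automorphism with eigenvalues $\e(\frac1{12})$, $\e(\frac5{12})$. Indeed its cube would be the scalar $i$, so the surface would be the square of $\C/\Z[i]$ with the product polarization, which has $32$ automorphisms. This excludes the third row of the table. It also excludes the fourth, by Proposition \ref{local} for the other axis. We will also use that a product has no automorphism of order $5$.

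\emph{The cases $(5,7,8)$ and $(4,5,7)$.} We show that $m_p\leqslant\varrho(T_p)+1$ for all $p\in C$. Then $R\cdot C=0$ by \eqref{polar}, which contradicts Lemma \ref{sextic}.

For $(5,7,8)$ we have $10\cdot\frac{20}{56}=3+\frac47$, so equality holds everywhere in \eqref{star}.

For $(4,5,7)$, the form $\chi_{10}$ does not vanish at the limit period of the end of order $7$. So $m_p=10(\ell_p+\ell'_p)=4$ there. If $q$ is the other end, we get $\sumi m_p+m_q/5=4$. If $\beta_q=\frac25$, the same argument gives $m_q=0$, and $\sumi m_p=4$. Otherwise $\varrho(T_q)=4$, so that $m_q=5$ and $\sumi m_p=3$. We conclude by Lemma \ref{three}(2).

\emph{The cases $(1,3,7)$, $(1,3,10)$ and $(1,5,8)$.} Each has an end with monodromy of order $5$ or $10$. So $\chi_5$ does not vanish identically on $C$, and the sextic $\Psi|_C$ generically has distinct roots. Filter $\sF|_C$ by the tangent line $L$. Let $\Psi_0$ be the image of $\Psi$ in $(\sF/L)^6\otimes(\det\sF)^3$. If $\Psi_0=0$, then the next component $\Psi_1$, in $L\otimes(\sF/L)^5\otimes(\det\sF)^3$, is non-zero. Let $\Psi_i$ be the first non-zero component.

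By Lemmas \ref{sextic} and \ref{three}(2), the tensor $\Psi_i$ has total vanishing order at least $\frac32$ at the interior points. At the ends the periods converge, so the orders of $\Psi_i$ for the Hodge metric are non-negative. Counting degrees, we get
\begin{equation}\label{theta}
\tfrac32+\sum_{\rm ends}\ord\Psi_i\leqslant(3+i)\tau+(9-i)\nu .
\end{equation}

Let $i=0$. For $(1,5,8)$ the right side is $\frac65$, which is too small. In the other two cases it is at most $\frac85$. At the end with exponents $(\frac1{10},\frac7{10})$, however,
\[
\ord\Psi_0=\ord(\Psi_0/\chi_5)\equiv6\beta-2(\alpha+\beta)\equiv\tfrac35\pmod1 .
\]
This contradicts \eqref{theta}.

Let $i=1$. Then one of the gradients lies in $L$. Near a product, two further gradients are $O(\chi_5)$ modulo $L$. So at each end $\ord\Psi_1\geqslant\ord\chi_{10}$, and $\ord\chi_{10}\equiv10(\alpha+\beta)\pmod 1$. For $(1,5,8)$, \eqref{theta} becomes $\frac32+\frac12\leqslant\frac32$. In the other two cases, according to the three possibilities at the end of order $3$, it gives
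\[
\tfrac32+\tfrac23\leqslant2,\qquad \tfrac32+\tfrac56\leqslant\tfrac53,\qquad \tfrac32\leqslant\tfrac43 .
\]
All of these are false.
\end{proof}

\subsection{The two remaining cases}

Here $C$ may be a component of $\Delta$. We will show that $\Lambda$ splits along $C$, and then use the theory of elliptic surfaces.

\begin{lemma}\label{split}
Let $(a,b,c)$ be $(1,4,5)$ or $(1,5,6)$. Then $T_C$ has finite order, $\nu=0$, and there is a splitting $\Lambda_\Q=\Lambda_1\oplus\Lambda_2$ along $C$ as in Lemma \ref{three}(3), with $T_C$ trivial on $\Lambda_1$. Exactly one end has $\ell_p\neq0$. If $C\not\subseteq\Delta$, it is the end of order $5$, and $\ell_p\in\{\frac14,\frac16\}$. If $C\subseteq\Delta$, then $\ell_p=\frac16$ and $\gamma\in\{\frac23,\frac56\}$.
\end{lemma}

\begin{proof}
At the end of order $5$ we have $s=4$ and $s=1$ respectively. Put $\beta_0=(\gamma s-\ell_p)/5$. Since $\nu\geqslant0$,
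\[
\beta_0\in[3\gamma/4,\,4\gamma/5],\qquad\text{respectively}\qquad\beta_0\in[\gamma/6,\,\gamma/5].
\]
Suppose that $C\not\subseteq\Delta$. Then $\gamma=1$. As $\alpha_p\leqslant\frac15$, we have $\beta_0\not\equiv\pm\frac15$. So $\beta_0$ is $\frac34$, respectively $\frac16$, and $\nu=0$. Lemma \ref{three}(3) applies.

Suppose that $C\subseteq\Delta$. The monodromy of the arcs $v=c_0u^j$ commutes with $T_C$, and $\e(\beta_p)$ is an eigenvalue on the image of $T_C-1$. So $\beta_0+\gamma\Z$ lies in $\frac14\Z\cup\frac16\Z$, and in $\frac12\Z$ if $T_C$ has infinite order. This leaves $(\gamma,\beta_0)=(\frac56,\frac23)$ or $(\frac23,\frac12)$ for $(1,4,5)$, and $(\frac56,\frac16)$ for $(1,5,6)$.

Let $\Lambda_1$ and $\Lambda_2$ be the kernel and the image of $T_C-1$. The Hodge line of $\Lambda_2$ is an eigenline of $T_C$, so it is flat, with sixth roots of unity as monodromy. Thus $\sumi\ell_p=\nu<\frac16$, and each interior $\ell_p$ lies in $\frac16\Z$. Hence these numbers all vanish. The values at the ends follow.
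\end{proof}

\begin{prop}\label{small}
The triples $(1,4,5)$ and $(1,5,6)$ do not occur.
\end{prop}

\begin{proof}
From now on $\Lambda_1$ and $\Lambda_2$ denote the saturated sublattices of $\Lambda$. The variation $\Lambda_1$ defines an elliptic surface over $C$. We have $\alpha_p=\frac16$ at the ends of order $5$ and $6$, and $\alpha_p\in\{\frac14,\frac16\}$ at the end of order $4$. The degree formula for the Hodge line gives
\[
\sumi e(T_p)=12\tau\in\{4,5\}.
\]
So the interior singular fibers have types $\mathrm I_k$, II, III or IV.

We first check that $\Phi\neq0$ on $X$. By \eqref{lelong}, the components of $\Delta$ through interior points have $\gamma_\Gamma>\frac12$. There is one, by Lemma \ref{three}(2). If $\Phi=0$, the component $\Gamma'$ of Lemma \ref{picard} must then meet $C$ at an end $p$, where $\ell_p+\ell'_p\geqslant\frac12(\Gamma'\cdot C)_p$. By Lemma \ref{split}, this forces $C\subseteq\Delta$ and $\ell_p+\ell_p'=\frac12$. So exactly one factor of $T_p$ exchanges the two planes of Lemma \ref{picard}. But $T_p$ commutes with $T_C$, which acts trivially on exactly one of them. This is a contradiction.

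Next we show that
\begin{equation}\label{less}
\sumi m_p<\sumi e(T_p).
\end{equation}
The right side of the first inequality of \eqref{star} is at most $4$ for $(1,5,6)$, and at most $5$ for $(1,4,5)$. The end of order $5$ has $T_p\neq1$. This proves \eqref{less}, except for $(1,4,5)$ with $12\tau=4$. In that case both ends have $\varrho(T_p)\geqslant2$, and one has $\varrho(T_p)=4$. They contribute at least $\frac45+\frac24>1$, so \eqref{less} holds again.

In particular $\sumi m_p\leqslant4$, so $m_p\leqslant\varrho(T_p)+1$ at every interior point. Write $T_p=g_1\cdots g_k$, where the $g_i$ are conjugates of the $T_\Gamma$. Then $\sum\varrho(g_i)\leqslant\varrho(T_p)+1$. Let $V$ be the sum of the images of the $g_i-1$. It contains the image of $T_p-1$. If the sum is not direct, then $\dim V\leqslant\varrho(T_p)$. If it is direct, a vector fixed by $T_p$ is fixed by every $g_i$, so $\ker(T_p-1)=V^\perp$. In both cases $V=\operatorname{im}(T_p-1)\subseteq\Lambda_{1,\Q}$. So every $g_i$ acts trivially on $\Lambda_2$.

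Suppose that $\Lambda=\Lambda_1\oplus\Lambda_2$. Then $m_p\geqslant\sum e(g_i)$ by Lemma \ref{order}. The abelianization of $SL_2(\Z)$ gives $\sum e(g_i)\equiv e(T_p)\pmod{12}$. Hence $m_p\geqslant e(T_p)$, which contradicts \eqref{less}.

So $\Lambda/(\Lambda_1\oplus\Lambda_2)$ has non-zero $q$-torsion for some prime $q$. Projection identifies it with a monodromy-invariant subgroup $K\subseteq\Lambda_1/q\Lambda_1$, on which the interior $T_p$ act trivially.

If $K=\Lambda_1/q\Lambda_1$, the interior singular fibers have type $\mathrm I_{qk}$. Thus $e(T_p)\geqslant2\varrho(T_p)$.

Otherwise $K$ has order $q$. Then $q\geqslant3$, because the monodromy of order $6$ at an end is irreducible modulo $2$. The interior singular fibers have type $\mathrm I_k$ or IV. The quotient by $K$ is an elliptic surface with the same Euler number and the same additive types, in which each $\mathrm I_k$ becomes $\mathrm I_{qk}$ or $\mathrm I_{k/q}$. At each interior point, the average of the two Euler numbers is at least $2\varrho(T_p)$.

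In both cases $5\geqslant\sumi e(T_p)\geqslant2\sumi\varrho(T_p)\geqslant6$, a contradiction.
\end{proof}

Theorem \ref{second} follows from Propositions \ref{large} and \ref{small}.

\section{Examples and proof of Theorem \ref{main}}\label{examples}

Our examples are terminalizations of finite quotients. This construction goes back to Fujiki \cite{Fuj}; see also \cite{Men} and \cite{BGMM}.

\begin{lemma}\label{quotient}
Let $Y\to B$ be a Lagrangian fibration on a smooth projective symplectic fourfold, equivariant under a finite group $G$. Assume that $H^0(Y,\Omega^2)^G$ is spanned by the symplectic form. Assume also that the group of all lifts of $G$ to the universal cover of $Y$ is generated by elements with a fixed surface. Then a $\Q$-factorial terminalization $M$ of $Y/G$ is an irreducible symplectic fourfold with $b_2(M)\geqslant5$, fibered over $B/G$.
\end{lemma}

\begin{proof}
Outside a finite subset of $Y/G$, the morphism $M\to Y/G$ is the minimal resolution of transversal Du Val singularities. It kills in the fundamental group every element with a fixed surface. So $M_{\reg}$ is simply connected. The classes of $\sigma$, of $\bar\sigma$, of ample divisors on $Y/G$ and on $B/G$, and of an exceptional divisor are linearly independent.
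\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{first} and \ref{second}, we only have to realize the thirteen planes.

\emph{Products of K3 surfaces.} Let $\Sigma\to\p^1$ be an elliptic K3 surface, with a symplectic action of a finite group $G_1$ which is faithful on $\p^1$. Let $\vartheta$ be an automorphism of $G_1$ with $\vartheta^2=1$. The group $G=G_1\rtimes\langle\iota\rangle$ acts on $Y=\Sigma\times\Sigma$ by $g(p,q)=(gp,\vartheta(g)q)$ and $\iota(p,q)=(q,p)$. Every involution in $G\setminus G_1$ fixes a surface. In each case below these involutions generate $G$, so Lemma \ref{quotient} applies with $B=\p^1\times\p^1$.

For $1\leqslant k\leqslant6$ and general constants $c_1,c_2$, take the K3 surface
\[
y^2=x^3+c_1x+c_2+t^k+t^{-k}
\]
of \cite{Kuw}, with the form $dx\wedge dt/(ty)$. Let $G_1=\mu_k$ act on $t$, and let $\vartheta$ be the inversion. In Segre coordinates, $B=\{x_0x_1=x_2x_3\}$ and $G$ acts as a dihedral group on $(x_2,x_3)$. The invariants $x_0$, $x_1$, $x_2^k+x_3^k$ give $B/G=\p(1,1,k)$.

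Now enlarge $G_1$ by the involution $(t,y)\mapsto(1/t,-y)$, and let $\vartheta$ fix it. This adds the exchange of $x_0$ and $x_1$. For $k=3,5$ we obtain $\p(1,2,3)$ and $\p(1,2,5)$.

Next take $y^2=x^3+g_{12}(t_0,t_1)$, where $g_{12}$ is the icosahedral form of degree $12$. The group $A_5$ acts on this K3 surface, symplectically because it is perfect. For $G_1=A_5$ and $\vartheta=1$, we get
\[
B/G=\p^2/A_5=\p(2,6,10)=\p(1,3,5).
\]
If $\vartheta$ is the conjugation by a transposition, then $G=S_5$ and $B$ is the quadric $\sum x_i=\sum x_i^2=0$ in $\p^4$. So $B/G=\p(3,4,5)$. For the subgroup $S_4$, with $G_1=A_4$, we get $\p(1,3,4)$.

\emph{The plane $\p(2,3,7)$.} Let $G=PSL_2(\mathbb F_7)$, and let $\Sigma$ be the double plane branched along the Hessian of the Klein quartic. Let $h$ be its polarization of degree $2$, and let $Y$ be the moduli space of $h$-stable sheaves with Mukai vector $(0,h,1)$. It is a smooth fourfold of $K3^{[2]}$ type, fibered over $B=|h|$. The simple group $G$ acts symplectically, and its involutions fix surfaces \cite{Mon}. Klein's invariants give $B/G=\p(4,6,14)=\p(2,3,7)$.

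\emph{The plane $\p(1,3,8)$.} Let $B$ be the Jacobian of the curve $y^2=x^5-x$. The group $G=GL_2(\mathbb F_3)$ acts on its tangent space $V$ as an irreducible reflection group, and $B/G=\p(1,3,8)$ by \cite{KRR}. Let $Y=B\times\bar B$, where $\bar B$ is the complex conjugate surface. The tangent space of $Y$ is $V\oplus V^*$, whose only invariant $2$-forms are the multiples of the canonical one.

Each reflection $g$ fixes a surface in $Y$. The lifts with a fixed surface generate $G$ and the translations in $(g-1)H_1(Y,\Z)$, for all $g\in G$. An element of order $6$ has $\det(g-1)=1$, so we get all translations. Lemma \ref{quotient} applies, and the proof is complete.
\end{proof}

\end{document}
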